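\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vcentermath]{youngtab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{note}{Note}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Hook plethysms and Kronecker squares]{Positive Rules for the Plethysm
$s_{(N-b,1^b)}[s_2]$ and for the Hooks in Symmetric and Exterior Kronecker Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive combinatorial rule for the coefficient of $s_\nu$ in the
plethysms $s_\lambda[s_2]$ and $s_\lambda[s_{(1,1)}]$, where $\lambda$ is any hook
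and $\nu$ is any partition. The rule counts Littlewood--Richardson tableaux that
pass a row insertion test. By the same method we obtain a positive rule for the
multiplicity of every hook in the symmetric square, and in the exterior square, of
every irreducible representation of the symmetric group. This splits the known hook
rule for a Kronecker square into its two parts. All these multiplicities therefore
lie in $\#\mathrm P$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\lambda$ and $\mu$ be partitions. The \emph{plethysm} $s_\lambda[s_\mu]$ is the
character of the composition of the Schur functors indexed by $\lambda$ and $\mu$.
Thus, in the expansion
$$s_\lambda[s_\mu]=\sum_\nu a^\nu_{\lambda,\mu}\,s_\nu,$$
the coefficients are non-negative integers. To find objects that they count is
Problem~9 in Stanley's list \cite{St}.

Positive rules are known for $|\lambda|=2$ (Carr\'e and Leclerc \cite{CL}), for
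$\nu$ a hook or a near hook (Langley and Remmel \cite{LR}), and for $\nu$ with two
rows (Pak, Panova and Swanson \cite{PPS}). If both $|\lambda|$ and $\nu$ are left
unrestricted, the problem is open already for $\mu=(2)$. There Littlewood's formulas
cover the case where $\lambda$ is a row or a column, and the hooks $(N-1,1)$ and
$(2,1^{N-2})$ are treated in \cite[Section 5]{COSSZ}. For a general hook we know
only of formulas with signs, such as the alternating sums of Fan and Fei \cite{FF}.
The Kronecker problem is further advanced: it has positive rules when one partition
is a hook \cite{Bl,Ha,Li} and, since very recently, when one partition has two rows
\cite{TR}.

Our aim is to settle the hook case of the plethysm problem for $|\mu|=2$.
Theorem~\ref{T:pleth} interprets $a^\nu_{\lambda,(2)}$ and $a^\nu_{\lambda,(1,1)}$,
for every hook $\lambda$ and every $\nu$, as numbers of what we call \emph{plethystic
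tableaux}. We do not treat other shapes $\lambda$.

The method comes from Ballantine and Orellana \cite{BO}. They write a Kronecker
coefficient as a difference of two counts of fillings whose reading words are lattice
permutations relative to an inner shape. They then cancel the negative terms by moving
one box between the inner shape and the filling. Their box is always in the first
row, and this is why their rule needs that row to be long. We start from a similar
signed count, but we let the filling decide what is moved, and then no hypothesis is
needed. The idea of singling out a ``balanced'' corner by insertion is due to Hayashi
\cite{Ha}, who used it for Kronecker products with a hook. In a plethysm two boxes must
move at once and both act on the same tableau. Lemma~\ref{L:galois} is what makes this
possible.

As an application we answer a second question. The tensor square of an irreducible
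representation $[\lambda]$ of $S_N$ is the sum of $S^2[\lambda]$ and
$\Lambda^2[\lambda]$. The multiplicities in $S^2[\lambda]$ are the symmetric Kronecker
coefficients, which occur in geometric complexity theory \cite{BLMW}. Bessenrodt and
Bowman \cite{BB} study this splitting and determine it for constituents of small
depth, and M\'esz\'aros and Wolosz \cite{MW} determine it when $\lambda$ is a hook.
Theorem~\ref{T:square} gives a positive rule for all hook constituents of both
squares, for every $\lambda$. To our knowledge the rules of \cite{Bl,Ha,Li} had not
been split in this way.

Section~1 collects the facts about insertion that we need. Section~2 proves the
cancellation theorem, and Section~3 derives the rule for the plethysm coefficients.
Section~4 deals with Kronecker squares.

\section{Preliminaries and Notation}

We refer to \cite{Ma} for symmetric functions and to \cite{Fu,LLT} for tableaux.
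Fix $n\ge1$. Tableaux are semistandard, with entries in $[n]=\{1,\dots,n\}$. Their
shapes and types are vectors in $\mathbb Z^n$, and $\ep_1,\dots,\ep_n$ are the unit
vectors. A weakly decreasing vector is called \emph{dominant}. We write $S\cdot T$ for
the product in the plactic monoid, so that $T\cdot x$ is the result of row inserting
the letter $x$ into $T$. The identity element is $\emptyset$.

Let $\Omega$ be the column with entries $1,\dots,n$. It is central, and multiplying by
it attaches a column of length $n$ on the left. We may therefore adjoin
$\Omega^{-1}$. An element $\Omega^{-m}\cdot T$ is a \emph{rational tableau} (compare
\cite{Ste}). Its shape and type are those of $T$ minus $(m,\dots,m)$. It is an
ordinary tableau exactly when the last entry of its shape is non-negative.

For $y\in[n]$ let $C_y$ be the column containing every letter except $y$. The
\emph{dual letter} $y^*$ is $\Omega^{-1}\cdot C_y$. Its type is $-\ep_y$. Column
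inserting $x$ into $C_y$ gives
\begin{equation}\label{E:comm}
\begin{gathered}
x\cdot y^*=y^*\cdot x\quad(x\ne y),\qquad
x\cdot x^*=(x+1)^*\cdot(x+1)\quad(x<n),\\
n\cdot n^*=1^*\cdot 1=\emptyset .
\end{gathered}
\end{equation}

We use three standard facts. They extend to rational tableaux on multiplying by a
power of $\Omega$.

\medskip\noindent
\textbf{Pieri's rule} \cite[\S1.1]{Fu}. We have $\sh(T\cdot x)=\sh T+\ep_r$ for some
$r$, and $\sh(T\cdot y^*)=\sh T-\ep_r$ for some $r$. We say that $x$, respectively
$y^*$, \emph{acts in row} $r$. Conversely, if $\sh S-\ep_r$ is dominant, there is a
unique factorization $S=T\cdot x$ with $x$ acting in row $r$. If $\sh S+\ep_r$ is
dominant, there is a unique factorization $S=T\cdot y^*$ with $y^*$ acting in row $r$.

\medskip\noindent
\textbf{The Littlewood--Richardson rule} \cite[\S\S5.1--5.2]{Fu}. For dominant $\beta$
let $U_\beta$ be the rational tableau whose shape and type are both $\beta$. Then
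$c^\nu_{\alpha\beta}$ is the number of tableaux $T$ of shape $\alpha$ with
$T\cdot U_\beta=U_\nu$. This equation says that $T$ has type $\nu-\beta$ and that its
reverse reading word is a \emph{$\beta$-lattice permutation} in the sense of \cite{BO}:
adding the type of any initial factor to $\beta$ gives a dominant vector. Every right
factor of $U_\nu$ is some $U_\gamma$, and
\begin{equation}\label{E:U}
x\cdot U_\beta=U_{\beta+\ep_x},\qquad y^*\cdot U_\beta=U_{\beta-\ep_y},
\end{equation}
whenever the subscript on the right is dominant. In particular, if $x\cdot U_\beta$ or
$y^*\cdot U_\beta$ is a right factor of $U_\nu$, then the corresponding subscript is
dominant.

\medskip\noindent
\textbf{Lowering operators} \cite[\S5.5]{LLT}. The operators $f_1,\dots,f_{n-1}$ are
partially defined injective maps on rational tableaux, and they preserve shapes. When
$f_i$ is applied to a product, it acts on one factor and leaves the others alone. It
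can change a letter $x$ only to $x+1$, and a dual letter $y^*$ only to $(y-1)^*$. A
rational tableau on which no $f_i$ is defined is \emph{lowest}. There is one lowest
tableau of each shape, its type is its shape reversed, and its left factors are
lowest.

\medskip
To \emph{lower} a product is to apply these operators until it is lowest. Lowering
preserves the shape of every product of consecutive factors. By comparing types, we see
that a letter acting in row $r$ becomes $n+1-r$, and a dual letter acting in row $r$
becomes $(n+1-r)^*$.

\begin{lemma}\label{L:ins}
Let $T$ be a rational tableau.
\begin{itemize}
\item[(a)] If $x$ acts in row $r$ of $T$, then $x\le n+1-r$. If $y^*$ acts in row $r$
of $T$, then $y\ge n+1-r$.
\item[(b)] If the letters in $T\cdot x_1\cdot x_2$ act in rows $r_1,r_2$, then
$x_1\le x_2$ if and only if $r_1\ge r_2$. If the dual letters in
$T\cdot y_1^*\cdot y_2^*$ act in rows $r_1,r_2$, then $y_1\ge y_2$ if and only if
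$r_1\le r_2$.
\item[(c)] Suppose $x\cdot y^*=\tilde y^*\cdot\tilde x\ne\emptyset$. Let
$\gamma,\delta,\gamma^+,\gamma^-$ be the shapes of $T$, $T\cdot x\cdot y^*$,
$T\cdot x$ and $T\cdot\tilde y^*$. If $\gamma\ne\delta$, then $\gamma^+$ and $\gamma^-$
are the entrywise maximum and minimum of $\gamma$ and $\delta$. If $\gamma=\delta$,
then $\gamma^-=\gamma-\ep_r$ and $\gamma^+=\gamma+\ep_{r+1}$ for some $1\le r<n$.
\item[(d)] If $x$ acts in row $n+1-x$ of $T$, then $T\cdot x\cdot x^*=T$. If $x^*$
acts in row $n+1-x$ of $T$, then $T\cdot x^*\cdot x=T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) During lowering, $x$ can only increase and $y$ can only decrease.

(b) We have $x_1\le x_2$ exactly when $x_1\cdot x_2$ is a row. We have $y_1\ge y_2$
exactly when $C_{y_1}\cdot C_{y_2}$ consists of two columns of length $n-1$. These are
conditions on shapes, so they are unaffected by lowering. After lowering the claims are
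clear.

(c) If $\gamma\ne\delta$, then $\delta-\gamma$ determines the row that gains a box and
the row that loses one. Let $\gamma=\delta$, $\gamma^+=\gamma+\ep_p$ and
$\gamma^-=\gamma-\ep_r$. Lower $T\cdot Z$, where $Z=x\cdot y^*$. The two factorizations
of $Z$ become $z\cdot z^*=\tilde z^*\cdot\tilde z$, with $z=n+1-p$ and
$\tilde z=n+1-r$. This element has the shape of $Z$, so it is not $\emptyset$. By
\eqref{E:comm} and the uniqueness in Pieri's rule, $\tilde z=z+1$. Hence $p=r+1$.

(d) Consider the first statement. For $x=n$ it follows from \eqref{E:comm}. For $x<n$
we have $T\cdot x\cdot x^*=T\cdot(x+1)^*\cdot(x+1)$. If this product did not have the
shape of $T$, then $x+1$ would act in row $n+1-x$, contrary to (a). So $x$ and $x^*$
both act in row $n+1-x$, and lowering $T\cdot x\cdot x^*$ changes neither of them. The
sequence of operators used therefore lowers $T$ as well. It sends $T$ and
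$T\cdot x\cdot x^*$ to lowest tableaux of the same shape, so by injectivity they are
equal. The second statement is proved in the same way, using $1^*\cdot1=\emptyset$ and
$x^*\cdot x=(x-1)\cdot(x-1)^*$ for $x>1$.
\end{proof}

\begin{lemma}\label{L:ord}
Let $\nu$ and $\beta$ be partitions with $\ell(\beta)=k-1<n=\ell(\nu)$, and let $T$ be an
ordinary tableau with $T\cdot U_\beta=U_\nu$. Then $T\cdot k^*$ is an ordinary tableau.
\end{lemma}

\begin{proof}
The letter $n$ occurs in $T$, because $\nu_n>0=\beta_n$. Since
$\beta_k=\dots=\beta_n=0$, the lattice condition shows that the reverse reading word
contains $k,k+1,\dots,n$ in this order. So the reading word of $T$, followed by that of
$C_k$, has the decreasing subword $n,\dots,k,k-1,\dots,1$. By Schensted's theorem,
$T\cdot C_k$ has a column of length $n$.
\end{proof}

\section{A Cancellation Theorem}

In this section and the next, $\nu\vdash 2N$ with $N\ge1$, and $n=\ell(\nu)$. A
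\emph{shifted diagram} is a lower order ideal $D$ of
$\{(i,k):1\le i\le k\le n\}$ in the componentwise order. Its elements are \emph{cells}.
A cell is \emph{removable} or \emph{addable} if removing it from $D$, or adding it to
$D$, gives a shifted diagram. Set
$$\beta(D)=\sum_{(i,k)\in D}(\ep_i+\ep_k).$$
The vectors $\beta(D)$ are the partitions with at most $n$ rows whose Frobenius notation
is $(c_1+1,c_2+1,\dots\mid c_1,c_2,\dots)$. A shape or a rational tableau is
\emph{even} if all its row lengths are even. In $n$ variables, Littlewood's formulas
\cite[I.8, Ex.~6]{Ma} read
\begin{equation}\label{E:litt}
h_a[s_2]=\sum_{\alpha\vdash2a,\ \alpha\text{ even}}s_\alpha,\qquad
e_b[s_2]=\sum_{|D|=b}s_{\beta(D)}.
\end{equation}

Let $\cP_b(\nu)$ be the set of pairs $(D,T)$ in which $D$ is a shifted diagram with $b$
cells, $T$ is an even ordinary tableau, and $T\cdot U_{\beta(D)}=U_\nu$. By
\eqref{E:litt} and the Littlewood--Richardson rule,
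\begin{equation}\label{E:count}
|\cP_b(\nu)|=\langle (h_{N-b}\,e_b)[s_2],s_\nu\rangle .
\end{equation}

We now describe how a cell is moved between $D$ and $T$. For even rational tableaux
$T$ and $T'$, write
$$T\xrightarrow{(i,k)}T'\qquad\text{if}\qquad T\cdot i=T'\cdot k^*.$$
The common product has exactly one odd row, say row $r$. Both $i$ and $k^*$ act in this
row, and $\sh T'=\sh T+2\ep_r$.

If $\alpha$ is even and dominant and $\alpha\pm\ep_r$ is dominant, then so is
$\alpha\pm2\ep_r$. By Pieri's rule, it follows that $(T,i)$ determines a unique
$(T',k)$, and that $(T',k)$ determines a unique $(T,i)$. So each even $T$ defines two
functions $\Phi_T,\Psi_T:[n]\to[n]$, by
$$T\xrightarrow{(i,\,\Phi_T(i))}T'\quad\text{for some }T',\qquad\qquad
T''\xrightarrow{(\Psi_T(k),\,k)}T\quad\text{for some }T''.$$
We drop the subscript when $T$ is understood.

\begin{lemma}\label{L:galois}
For every even $T$ we have $\Phi(i)\ge i$ and $\Psi(k)\le k$. If $i\ne k$, then
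$$\Phi(i)\ge k\iff\Psi(k)\le i.$$
\end{lemma}

\begin{proof}
If $T\xrightarrow{(i,k)}T'$ in row $r$, then $i\le n+1-r\le k$ by Lemma~\ref{L:ins}(a).
This gives the two inequalities.

Let $i\ne k$, so that $T\cdot i\cdot k^*=T\cdot k^*\cdot i$. Suppose that on the left $i$
and $k^*$ act in rows $r$ and $q$, and that on the right they act in rows $\tilde r$ and
$\tilde q$. Then $\ep_r-\ep_q=\ep_{\tilde r}-\ep_{\tilde q}$. Hence $r\le q$ if and only
if $\tilde r\le\tilde q$.

The left side equals $T'\cdot\Phi(i)^*\cdot k^*$, where the dual letters act in rows
$r,q$. The right side equals $T''\cdot\Psi(k)\cdot i$, where the letters act in rows
$\tilde q,\tilde r$. By Lemma~\ref{L:ins}(b), $\Phi(i)\ge k$ is equivalent to $r\le q$,
and $\Psi(k)\le i$ is equivalent to $\tilde r\le\tilde q$.
\end{proof}

\begin{definition}
Let $(D,T)\in\cP_b(\nu)$. A removable cell $(i,k)$ of $D$ is \emph{balanced} if
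$\Phi_T(i)=k$. An addable cell $(i,k)$ is \emph{balanced} if $\Psi_T(k)=i$.
\end{definition}

\begin{theorem}\label{T:one}
Every $(D,T)\in\cP_b(\nu)$ has exactly one balanced cell.
\end{theorem}

\begin{proof}
List the removable cells as $(i_1,k_1),\dots,(i_s,k_s)$, where
$$i_1<\dots<i_s\le k_s<\dots<k_1.$$
Put $i_0=0$, $k_0=n$ and $k_{s+1}=m=i_s$. Then $\beta=\beta(D)$ is given by
$$\beta_p=k_t+1\quad(i_{t-1}<p\le i_t),\qquad\qquad
\beta_p=i_t\quad(k_{t+1}<p\le k_t).$$
The addable cells are $a_t=(i_t+1,j_t)$, with $j_t=k_{t+1}+1$, for those
$0\le t\le s$ that satisfy $k_{t+1}<k_t$. Note that $i_t\le m<j_u$ for all $t$ and $u$.

We first exclude some values of $\Phi$ and $\Psi$. For $1\le t\le s$ the vector
$\beta-\ep_{i_t}$ is dominant. By \eqref{E:U},
\begin{equation}\label{E:down}
U_\nu=T\cdot i_t\cdot U_{\beta-\ep_{i_t}}=T'\cdot\Phi(i_t)^*\cdot U_{\beta-\ep_{i_t}},
\end{equation}
so $\beta-\ep_{i_t}-\ep_{\Phi(i_t)}$ is dominant. Likewise, if $a_t$ exists, then
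$\beta+\ep_{j_t}$ is dominant and
\begin{equation}\label{E:up}
U_\nu=T\cdot j_t^*\cdot U_{\beta+\ep_{j_t}}=T''\cdot\Psi(j_t)\cdot U_{\beta+\ep_{j_t}},
\end{equation}
so $\beta+\ep_{j_t}+\ep_{\Psi(j_t)}$ is dominant. Now $\beta$ is constant on the rows
$j_t,\dots,k_t$, and also on the rows $i_t+1,\dots,i_{t+1}$. Therefore
\begin{equation}\label{E:gap}
\Phi(i_t)\notin[\,j_t,\,k_t-1\,]\quad(t\ge1),\qquad
\Psi(j_t)\notin[\,i_t+2,\,i_{t+1}\,]\quad(t<s).
\end{equation}

For $1\le t\le s$ consider the statements
$$A_t:\ \Phi(i_t)>k_t,\qquad\qquad B_t:\ \Phi(i_t)\ge k_t,$$
and declare $B_0$ false and $A_{s+1}$ true. Clearly $A_t$ implies $B_t$. The removable
cell $(i_t,k_t)$ is balanced exactly when $A_t$ is false and $B_t$ is true.

Suppose that $a_t$ exists. We claim that
\begin{equation}\label{E:AB}
B_t\iff\Psi(j_t)\le i_t,\qquad\qquad A_{t+1}\iff\Psi(j_t)\le i_t+1.
\end{equation}
In the first equivalence, both sides are false if $t=0$. If $t\ge1$, then by
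\eqref{E:gap} the statement $B_t$ says that $\Phi(i_t)\ge j_t$, and
Lemma~\ref{L:galois} applies. In the second equivalence, both sides are true if $t=s$,
because $\Psi(j_s)\le j_s=i_s+1$. If $t<s$, then $A_{t+1}$ says that
$\Phi(i_{t+1})\ge j_t$. By Lemma~\ref{L:galois} this means $\Psi(j_t)\le i_{t+1}$, and by
\eqref{E:gap} it means $\Psi(j_t)\le i_t+1$. This proves \eqref{E:AB}. Thus $B_t$ implies
$A_{t+1}$, and $a_t$ is balanced exactly when $B_t$ is false and $A_{t+1}$ is true.

Suppose that $a_t$ does not exist. Then $s\ge1$, and there are two possibilities. If
$t=0$ and $k_1=n$, then $B_0$ and $A_1$ are both false. If $t=s$ and $k_s=i_s$, then
$B_s$ and $A_{s+1}$ are both true, because $\Phi(i_s)\ge i_s$.

We conclude that in the list
$$B_0,\ A_1,\ B_1,\ A_2,\ \dots,\ A_s,\ B_s,\ A_{s+1}$$
each statement implies the next. The balanced cells correspond to the places where a
false statement is followed by a true one. The first statement is false and the last is
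true, so there is exactly one such place.
\end{proof}

\section{Combinatorial rule for the plethysm coefficient}

\begin{definition}
A \emph{plethystic tableau} of type $\nu$ and degree $b$ is a pair
$(D,T)\in\cP_b(\nu)$ such that $\Phi_T(i)\ne k$ for every removable cell $(i,k)$ of $D$.
\end{definition}

\begin{note}
The number $\Phi_T(i)$ is found as follows. Row insert $i$ into $T$, and let $r$ be the
row of the new box. Attach the column $\Omega$ on the left. Then reverse bump the last
box of every row other than row $r$, working from the bottom up. All letters but one
come out, and the missing letter is $\Phi_T(i)$.
\end{note}

\begin{theorem}\label{T:pleth}
Let $0\le b<N$ and $\nu\vdash2N$. The number of plethystic tableaux of type $\nu$ and
degree $b$ is equal to
\begin{itemize}
\item[(a)] the coefficient of $s_\nu$ in $s_{(N-b,1^b)}[s_2]$, and
\item[(b)] the coefficient of $s_{\nu'}$ in $s_{(N-b,1^b)}[s_{(1,1)}]$.
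\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $(D,T)\in\cP_b(\nu)$, and let $c=(i,k)$ be its balanced cell.

Suppose that $c$ is removable, with $T\xrightarrow{c}T'$. The tableau $T'$ is ordinary,
since its shape contains that of $T$. By \eqref{E:down} and \eqref{E:U} we have
$(D\setminus\{c\},T')\in\cP_{b-1}(\nu)$. For this pair, $c$ is addable and balanced.

Suppose that $c$ is addable, with $T''\xrightarrow{c}T$ in row $r$. By \eqref{E:up} and
\eqref{E:U} we have $T''\cdot U_{\beta(D\cup\{c\})}=U_\nu$. We check that $T''$ is
ordinary. This is clear if $r<n$. If $r=n$, then $i=1$ by Lemma~\ref{L:ins}(a). So
$c=a_0$ and $\ell(\beta(D))=k-1$. By Lemma~\ref{L:ord}, $T\cdot k^*$ is ordinary. The
last row of $T$ is thus nonempty, and it has even length, so $T''$ is ordinary. Hence
$(D\cup\{c\},T'')\in\cP_{b+1}(\nu)$. For this pair, $c$ is removable and balanced.

By Theorem~\ref{T:one} these two moves are inverse to each other. They match the
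plethystic tableaux of degree $b-1$ with the elements of $\cP_b(\nu)$ that are not
plethystic tableaux. So if $u_b$ is the number of plethystic tableaux of degree $b$, then
$$|\cP_b(\nu)|=u_b+u_{b-1},\qquad u_{-1}=0.$$
On the other hand, $h_{N-b}\,e_b=s_{(N-b,1^b)}+s_{(N-b+1,1^{b-1})}$, where the last term
is absent if $b=0$. By \eqref{E:count}, the coefficients of $s_\nu$ in
$s_{(N-b,1^b)}[s_2]$ satisfy the same recursion. The result follows by induction on $b$.

(b) Since $s_2$ has even degree, $\omega(s_\lambda[s_2])=s_\lambda[s_{(1,1)}]$; see
\cite[I.8, Ex.~1]{Ma}.
\end{proof}

\begin{example}
Let $\nu=(6,4,2)$ and $b=1$. Then $D=\{(1,1)\}$, and the possible tableaux $T$ are
$$\young(1111,2222,33)\qquad\young(111122,22,33)\qquad\young(111122,2233)\ .$$
The letter $1$ acts in rows $1$, $2$ and $3$, respectively. For the first two tableaux,
$\Phi(1)\ge2$ by Lemma~\ref{L:ins}(a). For the third, $T\cdot1=U_\nu\cdot1^*$, so
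$\Phi(1)=1$. Hence $s_{(6,4,2)}$ has coefficient $2$ in $s_{(5,1)}[s_2]$.
\end{example}

\begin{example}
Let $\nu=(3,2,1)$. The sets $\cP_0(\nu)$ and $\cP_3(\nu)$ are empty, while $\cP_1(\nu)$
and $\cP_2(\nu)$ have one element each. These two elements are matched through the cell
$(1,2)$, because
$$\young(23)\cdot1=\young(13,2)=\young(12,23)\cdot2^*.$$
So $s_{(3,2,1)}$ occurs once in $s_{(2,1)}[s_2]$ and does not occur in
$s_{(1,1,1)}[s_2]$.
\end{example}

\section{Application to Kronecker Squares}

From now on $\lambda\vdash N$ with $N\ge1$, and $n=\ell(\lambda)$. Let $\cK_b(\lambda)$
be the set of triples $X=(\beta,S,T)$ in which $\beta\vdash b$ lies inside the
$n\times n$ square, $S$ and $T$ are ordinary tableaux of the same shape, and
$$S\cdot U_\beta=U_\lambda=T\cdot U_{\beta'}.$$
We call $|X|=b$ the \emph{degree} of $X$. By Littlewood's identity for the Kronecker
product (see \cite[Section 1]{BO}),
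\begin{equation}\label{E:kron}
|\cK_b(\lambda)|=\sum_{\alpha}\sum_{\beta\vdash b}
c^\lambda_{\alpha\beta}\,c^\lambda_{\alpha\beta'}
=\langle s_\lambda*s_\lambda,\,h_{N-b}\,e_b\rangle .
\end{equation}
The map $\tau(\beta,S,T)=(\beta',T,S)$ is an involution on $\cK_b(\lambda)$.

\subsection{Balanced cells for pairs of tableaux}

For pairs of rational tableaux of equal shape, write
$$(S,T)\xrightarrow{(i,k)}(S',T')\qquad\text{if}\qquad
S'=S\cdot i\ \text{ and }\ T=T'\cdot k^*.$$
By Pieri's rule, $(S,T,i)$ determines $(S',T',k)$, and conversely. Define $\Phi$ and
$\Psi$ from this relation as in Section~2. Define balanced cells in the same way, among
the removable cells of $\beta$ and its addable cells inside the square. The next result
is a form of Hayashi's theorem \cite{Ha}. We prove it because we need this particular
involution.

\begin{prop}\label{P:pair}
Every $X\in\cK_b(\lambda)$ has exactly one balanced cell $(i,k)$, and $i\le k$. Removing
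or adding this cell, and following the arrow $\xrightarrow{(i,k)}$ forwards or backwards
respectively, defines an involution $M$ on $\bigcup_b\cK_b(\lambda)$.
\end{prop}

\begin{proof}
As before, Lemma~\ref{L:ins}(a) gives $\Phi(i)\ge i$ and $\Psi(k)\le k$. Let $i$ act in
row $r$ of $S$, and let $k^*$ act in row $q$ of $T$. Write $T=T'\cdot\Phi(i)^*$ and
$S=S''\cdot\Psi(k)$. The dual letters in $T'\cdot\Phi(i)^*\cdot k^*$ act in rows $r,q$,
and the letters in $S''\cdot\Psi(k)\cdot i$ act in rows $q,r$. By
Lemma~\ref{L:ins}(b), each of $\Phi(i)\ge k$ and $\Psi(k)\le i$ is equivalent to
$r\le q$. So Lemma~\ref{L:galois} holds here, and it holds also for $i=k$.

Let the removable cells of $\beta$ be $(i_t,k_t)$, with $i_1<\dots<i_s$ and
$k_1>\dots>k_s$. Put $i_0=0$, $k_{s+1}=0$, $j_t=k_{t+1}+1$ and $a_t=(i_t+1,j_t)$. If
$s=0$, the only candidate is $(1,1)$, and it is balanced because $\Psi(1)=1$. Let
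$s\ge1$. From
$$T'\cdot\Phi(i)^*\cdot U_{\beta'}=U_\lambda=S''\cdot\Psi(k)\cdot U_\beta$$
we see that $\beta'-\ep_{\Phi(i)}$ and $\beta+\ep_{\Psi(k)}$ are dominant. This gives
\eqref{E:gap}.

Define $A_t$ and $B_t$ as in the proof of Theorem~\ref{T:one}. For $t<s$ that proof
applies without change. For $t=s$, the statement $B_s$ is true by \eqref{E:gap}, since
$j_s=1$. The cell $a_s$ is not balanced, since $\Psi(1)=1\le i_s$. So there is exactly one
balanced cell.

By \eqref{E:U}, the new triple again satisfies the two equations that define
$\cK(\lambda)$. A negative row length can arise only when a cell $(i,k)$ is added and
the arrow acts in row $n$. In that case $i=1$ by Lemma~\ref{L:ins}(a), so
$\ell(\beta')=k-1$, and $T\cdot k^*$ is ordinary by Lemma~\ref{L:ord}. Finally, the same
cell is balanced for the new triple, so $M$ is an involution.
\end{proof}

\subsection{Two commuting involutions}

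The involution $M$ does not commute with $\tau$. Put $\bar M=\tau M\tau$. This involution
removes or adds a cell $(p,q)$ of $\beta$ with $q\le p$. When it removes the cell, it
replaces $(S,T)$ by $(S',T\cdot q)$, where $S=S'\cdot p^*$.

\begin{prop}\label{P:commute}
Suppose that at $X$ the involution $M$ moves the cell $c$ and $\bar M$ moves the cell
$d$. If $c$ or $d$ is on the diagonal, then $c=d$ and $MX=\bar MX$. Otherwise
$M\bar MX=\bar MMX$, and at each of the four triples $X$, $MX$, $\bar MX$, $M\bar MX$
the involutions $M$ and $\bar M$ move $c$ and $d$, respectively.
\end{prop}

\begin{proof}
Suppose $(S,T)\xrightarrow{(i,i)}(S',T')$. By Lemma~\ref{L:ins}(a), $i$ and $i^*$ act in
row $n+1-i$. By Lemma~\ref{L:ins}(d), $S=S'\cdot i^*$ and $T'=T\cdot i$. So the two
triples are also exchanged by $\bar M$. The case where $d$ is on the diagonal follows by
applying $\tau$.

Now let $c=(i,k)$ and $d=(p,q)$, with $i<k$ and $q<p$. If $p\le i$, then
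$\beta_p\ge\beta_i\ge k-1\ge p>q$. This is impossible, because $d$ is removable or
addable. So $i<p$, and symmetrically $q<k$. In particular $c$ and $d$ share no row or
column, and moving one of them leaves the other removable or addable.

Index the four resulting partitions by $xy$, where $x=1$ if $c$ is absent, $y=1$ if $d$
is absent, and $x,y$ are $0$ otherwise. We want pairs $(S_{xy},T_{xy})$ of rational
tableaux, of common shapes $\alpha_{xy}$, such that for $x,y\in\{0,1\}$
\begin{equation}\label{E:sq}
S_{1y}=S_{0y}\cdot i,\quad T_{0y}=T_{1y}\cdot k^*,\quad
S_{x0}=S_{x1}\cdot p^*,\quad T_{x1}=T_{x0}\cdot q.
\end{equation}
Three of the pairs are given by $X$, $MX$ and $\bar MX$, together with the relations
that join $X$ to the other two. We construct the fourth. By \eqref{E:comm}, $i$ commutes
with $p^*$ and $q$ commutes with $k^*$. Observe also that the rule in
Lemma~\ref{L:ins}(c) is symmetric in $\gamma$ and $\delta$, and that when $\gamma$ and
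$\delta$ are known, each of $\gamma^+$, $\gamma^-$ determines the other.

\medskip\noindent
{\sc Case 1.} $X$ has index $00$. Then $S_{10}=S_{01}\cdot p^*\cdot i$ and
$T_{01}=T_{10}\cdot k^*\cdot q$. Put $S_{11}=S_{01}\cdot i$ and $T_{11}=T_{10}\cdot q$.
The relations \eqref{E:sq} hold. By Lemma~\ref{L:ins}(c), the shapes of $S_{11}$ and
$T_{11}$ are obtained from $\alpha_{01},\alpha_{10},\alpha_{00}$ by the same rule, so they
agree.

\medskip\noindent
{\sc Case 2.} $X$ has index $11$. Put $S_{00}=S_{01}\cdot p^*$ and
$T_{00}=T_{10}\cdot k^*$, and argue as in Case~1.

\medskip\noindent
{\sc Case 3.} $X$ has index $01$. Put $S_{10}=S_{01}\cdot i\cdot p^*$, and let
$\alpha_{10}$ be its shape. The relations for the $S_{xy}$ hold, and the shapes
$\alpha_{01},\alpha_{10},\alpha_{11},\alpha_{00}$ obey Lemma~\ref{L:ins}(c). By Pieri's
rule we can write $T_{11}=T_{10}\cdot z$, where $T_{10}$ has shape $\alpha_{10}$. Then
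$T_{01}=T_{10}\cdot z\cdot k^*$.

If $z\cdot k^*=\emptyset$, then $\alpha_{01}=\alpha_{10}$, and $z=n$ acts in row $1$.
This contradicts Lemma~\ref{L:ins}(c) for the four shapes. So
$z\cdot k^*=\tilde k^*\cdot\tilde z\ne\emptyset$, where by \eqref{E:comm} the pair
$(\tilde z,\tilde k)$ is $(z,k)$ or $(k+1,k+1)$. By Lemma~\ref{L:ins}(c), the shape of
$T_{10}\cdot\tilde k^*$ is $\alpha_{00}$. Compare the factorizations
$$T_{01}=(T_{10}\cdot\tilde k^*)\cdot\tilde z=T_{00}\cdot q.$$
By the uniqueness in Pieri's rule, $\tilde z=q$ and $T_{00}=T_{10}\cdot\tilde k^*$. Since
$q<k$, it follows that $z=q$ and $\tilde k=k$. Hence \eqref{E:sq} holds.

\medskip\noindent
{\sc Case 4.} $X$ has index $10$. Apply Case~3 to $\tau X$.

\medskip
In every case, \eqref{E:sq} shows that $c$ is the balanced cell of $\bar MX$, and that
$M\bar MX$ is the fourth triple. Symmetrically, $\bar M$ moves $d$ at $MX$, and
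$\bar MMX$ is the fourth triple.
\end{proof}

\subsection{The multiplicity of a hook in $S^2[\lambda]$ and $\Lambda^2[\lambda]$}

Fix a lexicographic order on the triples. If $\beta=\beta'$, let $\epsilon(\beta)$ be $1$
or $-1$ according as $\beta$ has an even or an odd number of cells strictly above the
diagonal.

\begin{definition}
A triple $X=(\beta,S,T)$ is \emph{minimal} if neither $X$ nor $\tau X$ has a balanced
removable cell. A minimal triple is \emph{split} if its balanced cell is off the
diagonal. The \emph{sign} $\sigma(X)$ is $1$ if $X<\tau X$, is $-1$ if $X>\tau X$, and is
$\epsilon(\beta)$ if $X=\tau X$.
\end{definition}

\begin{theorem}\label{T:square}
Let $\lambda\vdash N$ and $0\le b<N$. The multiplicity of $[(N-b,1^b)]$ in
$S^2[\lambda]$ is the number of minimal triples of degree $b$ and sign $1$, plus the
number of split minimal triples of degree $b-1$ and sign $-1$. Its multiplicity in
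$\Lambda^2[\lambda]$ is given by the same rule with the two signs exchanged.
\end{theorem}

\begin{proof}
The two multiplicities are $\frac12(g_b\pm t_b)$, where $g_b$ and $t_b$ are the inner
products of $\chi^{(N-b,1^b)}$ with the class functions $w\mapsto\chi^\lambda(w)^2$ and
$w\mapsto\chi^\lambda(w^2)$. Put $g(y)=\sum_bg_by^b$ and $t(y)=\sum_bt_by^b$.

By Proposition~\ref{P:commute}, each orbit of the group generated by $M$ and $\bar M$
contains exactly one minimal triple $X$. The degrees in the orbit are $|X|,|X|+1$ if $X$
is not split, and $|X|,|X|+1,|X|+1,|X|+2$ if it is split. Let $\eta(X)$ be $0$ in the
first case and $1$ in the second. By \eqref{E:kron} we have
$(1+y)g(y)=\sum_b|\cK_b(\lambda)|\,y^b$. Therefore
\begin{equation}\label{E:g}
g(y)=\sum_{X\text{ minimal}}y^{|X|}\bigl(1+\eta(X)y\bigr).
\end{equation}

To compute $t(y)$, let $\Theta$ be the algebra endomorphism of the symmetric functions
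with $\Theta p_k=p_k$ for odd $k$ and $\Theta p_{2k}=p_k^2$. It sends the power sum of
the cycle type of $w$ to that of $w^2$. Hence
$t_b=\langle\Theta s_{(N-b,1^b)},s_\lambda\rangle$. Taking logarithms and using
Littlewood's identities \cite[I.5, Ex.~4 and 9]{Ma}, we find
\begin{align*}
\sum_a y^a\,\Theta h_a&=\prod_i\frac1{1-yx_i}\prod_{i<j}\frac1{1-y^2x_ix_j}
=\sum_\alpha y^{|\alpha|}s_\alpha,\\
\sum_b y^b\,\Theta e_b&=\prod_i(1+yx_i)\prod_{i<j}(1-y^2x_ix_j)
=\sum_{\beta=\beta'}\epsilon(\beta)\,y^{|\beta|}s_\beta .
\end{align*}
The triples fixed by $\tau$ are those with $\beta=\beta'$ and $S=T$. So
$$(1+y)\,t(y)=\sum_by^b\,\langle\Theta(h_{N-b}\,e_b),s_\lambda\rangle
=\sum_{X=\tau X}\sigma(X)\,y^{|X|}.$$

The involution $\tau$ permutes the orbits and preserves degrees. Thus an orbit contains a
fixed triple only if its minimal triple $X$ is fixed. Suppose that this is so. If $X$ is
not split, then both triples of the orbit are fixed. They differ by a diagonal cell, so
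they have the same sign. If $X$ is split, then $\tau$ exchanges $MX$ and $\bar MX$ and
fixes $M\bar MX$. The last triple has one more cell above the diagonal than $X$, so it
has the opposite sign. The orbit therefore contributes $\sigma(X)y^{|X|}(1+y)$ in the
first case and $\sigma(X)y^{|X|}(1-y^2)$ in the second.

The minimal triples that are not fixed come in pairs $X,\tau X$ with opposite signs,
equal degrees and equal values of $\eta$. We may include them in the sum without changing
it, and we obtain
\begin{equation}\label{E:t}
t(y)=\sum_{X\text{ minimal}}\sigma(X)\,y^{|X|}\bigl(1-\eta(X)y\bigr).
\end{equation}
The theorem follows by taking half the sum and half the difference of \eqref{E:g} and
\eqref{E:t}.
\end{proof}

\begin{example}
Let $\lambda=(2,1)$. There are two minimal triples, and both have sign $1$. The triple
$(\emptyset,U_\lambda,U_\lambda)$ has degree $0$ and balanced cell $(1,1)$. The triple
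$((1),\Omega,\Omega)$ has degree $1$ and balanced cell $(1,2)$, so it is split. The rule
places $[(3)]$ and $[(2,1)]$ in $S^2[\lambda]$, and it places $[(1,1,1)]$ in
$\Lambda^2[\lambda]$.
\end{example}

The objects counted in Theorems~\ref{T:pleth} and~\ref{T:square} have size polynomial in
$N$, and each can be recognized with polynomially many row insertions and reverse
insertions. This proves our last result.

\begin{cor}
Let the partitions be given in unary, and let $\kappa$ range over all hooks. The
coefficients $a^\nu_{\kappa,(2)}$ and $a^\nu_{\kappa,(1,1)}$, and the multiplicities of
$[\kappa]$ in $S^2[\lambda]$ and in $\Lambda^2[\lambda]$, are functions in
$\#\mathrm P$. \qed
\end{cor}

\end{document}
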